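# Graded restricted-active-space theory for bosons: regular equations of motion and convergence for any particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the time-dependent restricted-active-space self-consistent-field method for bosons (TD-RASSCF-B) by giving each orbital a cost and restricting the total cost of a configuration. The resulting equations of motion have no singularities. For mean-field coupling, we bound the full error with respect to the exact many-body solution, uniformly in the particle number. For contact-interacting bosons in a one-dimensional trap, an energy error $\varepsilon$ is reached with $O(\varepsilon^{-\alpha})$ configurations for any $\alpha>4$. We prove that TD-RASSCF-B admits no uniform polynomial bound. For a quench on a ring with an analytic interaction, a wavefunction error $\varepsilon$ is reached with $\exp[O(\sqrt{\ln(1/\varepsilon)})]$ configurations, whereas TD-RASSCF-B can require a power of $1/\varepsilon$. This count is optimal, up to the constant in the exponent, among all expansions in permanents of orthonormal orbitals. All results are analytical.

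## I. Introduction

Correlations in trapped Bose gases are often computed with the multiconfigurational time-dependent Hartree method for bosons (MCTDHB) [1], which keeps all $\binom{N+M-1}{N}$ configurations of $N$ particles in $M$ moving orbitals. Building on a fermionic theory [2], Lévêque and Madsen [3] divided the orbitals into spaces $\mathcal P_1$ and $\mathcal P_2$, of sizes $M_1$ and $M_2$, and allowed at most $K=N_{\max}$ particles in $\mathcal P_2$. Their TD-RASSCF-B calculations reproduced MCTDHB with far fewer configurations. We refer to their general and even-excitation schemes, and to MCTDHB, as *two-space schemes*.

More flexible selections include multiple active spaces [4], dynamical pruning [5] and many-body energy cutoffs [6]. To our knowledge, none comes with an error bound uniform in $N$. In MCTDHB and TD-RASSCF-B the orbital equations are also singular at a pure condensate, and apparent convergence can be misleading [7].

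Uniform results are known from mean-field analysis. Bogoliubov theory and its corrections are asymptotic in $N$ [8,9]. The algorithm of Le Hénaff, Lubich and Pickl [10] has an $N$-independent cost, but is a first-order approximation for large $N$. The number of excited particles has an exponential tail, in the ground state [11] and during the dynamics [12]. These tail bounds do not say which orbitals are excited, so they do not give a finite configurational space. Weighted truncations that do so have been developed for a fixed number of electrons [13] and for fermionic impurity models [14].

In this work we introduce a graded restriction with self-consistent orbitals, and bound the number $D$ of configurations from above and from below:

| Problem | Two-space schemes, any orbitals | Graded scheme, every $N$ |
|---|---|---|
| Ground state of Ref. [3], energy error $\varepsilon$ | $D\ge\min\{N+1,e^{c\ln^2(1/\varepsilon)}\}$ for $N\ge\varepsilon^{-3}$ | $D\le C\varepsilon^{-\alpha}$, any $\alpha>4$ |
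| Quench of Sec. IV B, norm error $\varepsilon$ | $D\ge\varepsilon^{-c}$ for $N\ge\varepsilon^{-2}$ | $D\le e^{C\sqrt{\ln(1/\varepsilon)}}$, optimal |

Section II gives the working equations and their error. Section III treats the ground state, Sec. IV the dynamics, and Sec. V concludes. The Appendices contain the remaining proofs. Throughout, $c$ and $C$ are positive constants independent of $N$, $\varepsilon$ and the truncation.

## II. Theoretical framework

### A. Graded Ansatz for the wavefunction

We consider $N\ge2$ bosons with

$$H=\sum_{i}h_i(t)+\frac1{N-1}\sum_{i<j}w(x_i-x_j),\tag{1}$$

where $w$ is real and even. Fix an orthonormal basis $e_0,e_1,\dots$ with annihilation operators $b_j$, and write $\hat y=\sum y_{ij}b_i^\dagger b_j$ for a one-body operator $y$. With $q=1-|e_0\rangle\langle e_0|$, the number of excitations is $\mathcal N=\hat q$.

Let $\omega$ be diagonal, with *costs* $0=\omega_0\le\omega_1\le\cdots$. For a budget $L$, the Ansatz is

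$$\Psi=U^{\otimes N}\mathbf C,\qquad \mathbf C\in\mathcal V_L=\operatorname{span}\Big\{|n_0,n_1,\dots\rangle:\sum_jn_j=N,\ \sum_j\omega_jn_j\le L\Big\}.\tag{2}$$

Here $U(t)$ is unitary and the orbitals are $\phi_j=Ue_j$. Let $\Pi$ project onto $\mathcal V_L$, whose dimension $D$ is assumed finite.

The general scheme of Ref. [3] has $L=K$ and costs $0$ on $\mathcal P_1$, $1$ on $\mathcal P_2$, and more than $K$ elsewhere. We instead let the costs grow gradually, with $\omega_1>0$. Bounding the indicator of $\hat\omega\le L$ by $e^{\tau(L-\hat\omega)}$ gives, for every $\tau>0$ and every $N$,

$$D\le e^{\tau L}\prod_{j\ge1}(1-e^{-\tau\omega_j})^{-1}.\tag{3}$$

### B. Working equations

We first separate the mean field. For an exchange-symmetric two-body operator $B$, let $v$ be its partial expectation in $e_0$ over one particle, and define

$$\tilde B=B-v\otimes1-1\otimes v+v_{00},\qquad F[B]=\frac1{N-1}\sum_{i<j}\tilde B_{ij}.$$

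With $W=(U\otimes U)^\dagger w\,(U\otimes U)$, summing over pairs gives the exact decomposition

$$H=\hat h_{\rm mf}+U^{\otimes N}F[W]\,U^{\dagger\otimes N},\qquad h_{\rm mf}=h+w*|\phi_0|^2-\tfrac12\langle\phi_0,(w*|\phi_0|^2)\phi_0\rangle.\tag{4}$$

We write the orbital motion as

$$i\dot U=h_{\rm mf}U+Uy,\tag{5}$$

where the Hermitian matrix $y$ remains to be determined. Then

$$i\dot\Psi-H\Psi=U^{\otimes N}\big(i\dot{\mathbf C}+\hat y\mathbf C-F[W]\mathbf C\big).\tag{6}$$

#### 1. Coefficients

Minimizing the norm of Eq. (6) over $\dot{\mathbf C}\in\mathcal V_L$ gives the norm-conserving equation

$$i\dot{\mathbf C}=\Pi(F[W]-\hat y)\mathbf C.\tag{7}$$

The remaining defect has norm $\|R-(1-\Pi)\hat y\mathbf C\|$, where $R=(1-\Pi)F[W]\mathbf C$.

#### 2. Orbitals

Choose any finite set $I$ of pairs $(i,j)$ with $\omega_i>\omega_j$. The only nonzero entries of $y$ are $y_{ij}=y_{ji}^*$ for $(i,j)\in I$. Terms that lower the cost preserve $\mathcal V_L$, so $(1-\Pi)\hat y\mathbf C$ is complex linear in these $y_{ij}$. We minimize

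$$\|R-(1-\Pi)\hat y\mathbf C\|^2+\mu|y|_*^2,\qquad |y|_*^2=\sum_{I}m_{ij}|y_{ij}|^2,\qquad \mu=\mu_0+\frac{\|R\|^2}{\eta^2}.$$

Here $\mu_0,\eta>0$, $m_{i0}=Ne^{2\omega_i}$, and $m_{ij}=e^{2(\omega_i-\omega_j)}$ for $j\ge1$. Penalized variational dynamics has been studied in general [15]. This particular penalty is what permits an a priori bound uniform in $N$.

The minimizer solves

$$\sum_{(k,l)\in I}\langle b_i^\dagger b_j\mathbf C,(1-\Pi)b_k^\dagger b_l\mathbf C\rangle\,y_{kl}+\mu\,m_{ij}y_{ij}=\langle b_i^\dagger b_j\mathbf C,R\rangle.\tag{8}$$

Comparison with $y=0$ shows that

$$\|i\dot\Psi-H\Psi\|\le\|R\|,\qquad |y|_*\le\eta.\tag{9}$$

Equations (5), (7) and (8) define the method. With the two-space costs, all pairs included and $\mu$ replaced by zero, Eq. (8) becomes the $\mathcal P$- and $\mathcal Q$-space equations of the general scheme of Ref. [3].

The matrix in Eq. (8) is bounded below by $\mu_0$ for every state, including a pure condensate. Suppose $w$ is bounded and $h=h_0+V(t)$, with $h_0$ self-adjoint and $V$ bounded and continuous in $t$. In the interaction picture of $h_0$, the equations are then locally Lipschitz in $(U,\mathbf C)$. Since $U$ stays unitary and $\|\mathbf C\|$ is constant, they have a unique mild solution for all times.

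### C. Error of the propagated wavefunction

Write $B_\omega=e^{\omega}Be^{-\omega}$, where $e^\omega$ means $e^\omega\otimes e^\omega$ for two-body operators. Because $\omega_0=0$,

$$e^{\hat\omega}F[B]e^{-\hat\omega}=F[B_\omega].\tag{10}$$

Let $\kappa\ge0$ be diagonal with $\kappa_0=0$. Set $\Lambda=1+\kappa\otimes1+1\otimes\kappa$ and $\|B\|_\Lambda=\|\Lambda^{-1/2}B\Lambda^{-1/2}\|$. Appendix A proves the following estimates, of a type familiar from Refs. [8,12].

**Lemma 1.** For every $N\ge2$,

$$|\langle\Phi,F[B]\Phi\rangle|\le24\|B\|_\Lambda\langle\Phi,(1+\mathcal N+\hat\kappa)\Phi\rangle,\qquad \|F[B]\Phi\|\le24\|B\|\,\|(\mathcal N+2)\Phi\|.$$

To measure how strongly an operator changes the cost, define $\mathfrak d(B)=\max_\pm\|B_{\pm\omega}-B\|$.

**Theorem 1.** Let $\bar w=\|w\|_\infty$, $\gamma=100\bar w$ and $\eta_0=\bar we^{-\gamma t_f}/40$. Suppose $\eta\le\eta_0$ and $\mathfrak d(W(t))\le\eta_0$ on $[0,t_f]$. Write the exact initial state as $U(0)^{\otimes N}\mathbf C_0$ and take $\mathbf C(0)=\Pi\mathbf C_0$. Then, for $t\le t_f$,

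$$\|\Psi(t)-\Psi_{\rm ex}(t)\|\le A\,e^{\gamma t-L},\qquad A=\|e^{\hat\omega+\mathcal N/2}\mathbf C_0\|.\tag{11}$$

A pure condensate has $A=1$. The hypothesis on $W$ is verified in Sec. IV.

*Proof.* As in Ref. [12], we use an exponential weight in $\mathcal N$ that weakens with time. Put $\beta=\frac12e^{-\gamma t}$, $\omega'=\omega+\beta q$ and $\Phi=e^{\hat\omega'}\mathbf C$. Brackets denote unnormalized expectations in $\Phi$. The weight commutes with $\Pi$, and $F[W]$ and $\hat y$ are Hermitian, so

$$\tfrac12\partial_t\|\Phi\|^2=\dot\beta\langle\mathcal N\rangle+\operatorname{Im}\big\langle F[W_{\omega'}-W]-(\hat y_{\omega'}-\hat y)\big\rangle.$$

The operator $q\otimes1+1\otimes q-1$ has norm one. Hence

$$\|W_{\omega'}-W\|\le e^{2\beta}\eta_0+(e^{2\beta}-1)\bar w\le3\eta_0+4\beta\bar w.$$

By Eq. (9), the block of $y_{\omega'}-y$ with $i,j\ge1$ has norm at most $2\eta$. Its zeroth column and row have norms at most $\sqrt{e/N}\,\eta$ and $\eta/\sqrt N$. For $f\perp e_0$,

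$$|\langle b^\dagger(f)b_0\rangle|\le\tfrac12\sqrt N\|f\|\langle\mathcal N+1\rangle,$$

so the $y$ terms contribute at most $4\eta\langle\mathcal N+1\rangle$. Lemma 1 with $\kappa=0$, together with $76\eta_0\le4\beta\bar w$, gives

$$\tfrac12\partial_t\|\Phi\|^2\le\dot\beta\langle\mathcal N\rangle+(76\eta_0+96\beta\bar w)\langle\mathcal N+1\rangle\le-\dot\beta\|\Phi\|^2.$$

Therefore $\|\Phi(t)\|\le\sqrt e\,A$. On the range of $1-\Pi$ we have $\hat\omega>L$. Using Eq. (10), Lemma 1 and $(n+2)e^{-\beta n}\le1/\beta$,

$$\|R\|\le e^{-L}\|F[W_\omega]e^{\hat\omega}\mathbf C\|\le\frac{24(\bar w+\eta_0)\sqrt e}{\beta}Ae^{-L}\le\gamma Ae^{\gamma t-L}.$$

The initial error is at most $Ae^{-L}$. Duhamel's formula and Eq. (9) now give Eq. (11). ∎

## III. Application to a time-independent system: contact interaction in a trap

We take the ground-state model of Ref. [3], with $h=(-\partial_x^2+x^2)/2$ and $w=g\delta$ for any fixed $g>0$. The calculations reported there correspond to $g=0.99$ and $g=9.9$.

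Let $u>0$ be the Gross–Pitaevskii ground state, with energy per particle $e_{\rm GP}$ and chemical potential $\mu_{\rm GP}$. We take $U=1$ and use the real eigenfunctions of $\kappa=h+gu^2-\mu_{\rm GP}$ as the basis. Then $e_0=u$ and $\kappa_0=0<\kappa_1$. Since $u$ is bounded, $|\kappa_j-j|\le C$. With $T=\hat\kappa\ge\kappa_1\mathcal N$, Eq. (4) reads

$$H=Ne_{\rm GP}+T+F[g\delta].$$

Let $E_0$ be the exact total ground-state energy and $E_L$ the lowest energy in $\mathcal V_L$. Optimizing the orbitals can only lower $E_L$.

**Theorem 2.**

(a) Fix $0<s<1/8$ and take $\omega_j=s\ln(1+\sigma\kappa_j)$, with $\sigma>0$ small enough depending only on $g$ and $s$. Then $0\le E_L-E_0\le Ce^{-2L}$ for all $N$ and $L\ge0$. Consequently, for each $\alpha>4$, an error $\varepsilon$ is reached with $D\le C_\alpha\varepsilon^{-\alpha}$.

(b) For small $\varepsilon$ and $N\ge\varepsilon^{-3}$, every two-space scheme that reaches $E_0+\varepsilon$, with any orbitals, has
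$$D\ge\min\{N+1,e^{c\ln^2(1/\varepsilon)}\}.$$

*Proof of (a).* For a two-body function, put $(\mathcal R_z\psi)(x)=\psi(x,x+z)$, so that $\delta=\mathcal R_0^\dagger\mathcal R_0$. We have $\Lambda\ge c(1-\Delta)$. Operator monotonicity and the Sobolev trace theorem give the first bound below. The Cauchy–Schwarz inequality applied to $\int_0^z\partial_2\psi$ gives the second:

$$\|\mathcal R_z\Lambda^{-a}\|\le C_a\quad(\tfrac14<a\le\tfrac12),\qquad\|(\mathcal R_z-\mathcal R_0)\Lambda^{-1/2}\|\le C|z|^{1/2}.\tag{12}$$

Thus a normalized Gaussian $w_\ell$ of width $\ell$ satisfies $\|\delta-w_\ell\|_\Lambda\le C\sqrt\ell$. By Lemma 1 we can fix $\ell$, independently of $N$, so that $F[g(\delta-w_\ell)]\ge-(1+T)/2$.

For the smooth part we use Onsager's positivity argument. The kernel $\tilde w_\ell(x,x')$ is a positive superposition of the kernels $f_k(x)f_k(x')^*$, where $f_k=e^{ikx}-\langle u,e^{ikx}u\rangle$. Hence $\sum_{i,j}\tilde w_\ell(x_i,x_j)\ge0$. Removing the diagonal terms gives $F[w_\ell]\ge-4w_\ell(0)$. With Lemma 1 and the trial state $u^{\otimes N}$, we obtain

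$$\tfrac12T-C\le H-Ne_{\rm GP}\le C(1+T),\qquad -C\le E_0-Ne_{\rm GP}\le0.\tag{13}$$

Next we apply Agmon's weighted-energy argument [16]. On the two-body space, $|e^{\pm\omega}-1|\le(\sigma\Lambda)^{2s}$. Equation (12) with $a=\frac12-2s$ therefore yields $\|\delta_\omega-\delta\|_\Lambda\le C\sigma^{2s}$. This remains true when the costs are capped at a finite value, which we assume temporarily.

Let $\Psi_0$ be the normalized ground state and $\Phi=e^{\hat\omega}\Psi_0$. Testing the eigenvalue equation against $e^{\hat\omega}\Phi$ gives, for small $\sigma$,

$$0=\langle\Phi,(H-E_0)\Phi\rangle+\operatorname{Re}\langle\Phi,F[g(\delta_\omega-\delta)]\Phi\rangle\ge\tfrac14\langle\Phi,(T-C_1)\Phi\rangle.$$

At least half of $\|\Phi\|^2$ thus lies in the subspace $T\le2C_1$. There $\hat\omega\le s\sigma T\le2C_1$, so $\|\Phi\|^2\le2e^{4C_1}$. Removing the cap by monotone convergence gives

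$$\langle\Psi_0,e^{2\hat\omega}(1+T)\Psi_0\rangle\le C.\tag{14}$$

For $\chi=(1-\Pi)\Psi_0$, Eqs. (13) and (14) imply

$$\langle\Pi\Psi_0,(H-E_0)\Pi\Psi_0\rangle=\langle\chi,(H-E_0)\chi\rangle\le Ce^{-2L}.$$

For large $L$, Eq. (14) gives $\|\Pi\Psi_0\|^2\ge1/2$, which proves the energy bound. For bounded $L$ it follows from Eq. (13). Finally, the product in Eq. (3) converges when $\tau>1/s$. Take $\tau=2\alpha$, $1/(2\alpha)<s<1/8$ and $L=\frac12\ln(C/\varepsilon)$. ∎

Part (b) is proved in Appendix D.

Part (a) also gives a convergence guarantee for the original method. Its general scheme with $M_1=1$ contains $\mathcal V_L$ whenever $L<\min\{\omega_M,(K+1)\omega_1\}$. Its energy error is therefore at most $C(e^{-cK}+M^{-2s})$, uniformly in $N$.

For comparison, the energy of *two* trapped particles converges as $M^{-1/2}$ in the oscillator basis [17], which is $D^{-1/4}$ for $D\sim M^2$. Theorem 2 approaches this exponent for every $N$.

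## IV. Application to a time-dependent system: interaction quenches

### A. Harmonic traps and periodic boxes

Let $h=h_0+V(x,t)$, and let $e_j$ be the eigenfunctions of $h_0$ in one of two geometries:

- On the torus $(\mathbb R/2\pi\mathbb Z)^d$, $h_0=-\Delta/2$ and $e_j$ is a plane wave. We set $\rho_j=|k_j|$ and $\nu=d$.
- In the trap, $h_0=(-\Delta+x^2)/2$ on $\mathbb R^d$. We let $\rho_j^2$ be the number of oscillator quanta and set $\nu=2d$.

Assume that $w$ and $V(\cdot,t)$ have the form $\int a(k)e^{ikx}dm(k)$, with a common finite positive measure $m$ and amplitudes $|a|\le1$. The amplitude of $V$ may depend continuously on $t$. The initial state is $u^{\otimes N}$, where $u=\sum_ju_je_j$ need not be stationary. We choose $U(0)$ to map $e_0$ to $u$ and to be the identity on $\{e_0,u\}^\perp$.

**Theorem 3.** Fix $t_f$. In each case below there are $\sigma,\eta>0$, independent of $N$, $\varepsilon$, $I$ and $\mu_0$, such that the solution of Eqs. (5), (7) and (8) with $L=\gamma t_f+\ln(1/\varepsilon)$ satisfies
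$$\|\Psi(t)-\Psi_{\rm ex}(t)\|\le\varepsilon\qquad(0\le t\le t_f,\ 0<\varepsilon\le\tfrac12).$$

(a) Suppose $\int e^{c|k|}dm$ and $\sum_je^{c\rho_j}|u_j|^2$ are finite for some $c>0$. With $\omega_j=\sigma\rho_j$,
$$\ln D\le C[\ln(1/\varepsilon)]^{\nu/(\nu+1)}.$$

(b) Suppose $\int(1+|k|)^{2s}dm$ and $\sum_j(1+\rho_j)^{2s}|u_j|^2$ are finite for some $s>0$. With $\omega_j=s\ln(1+\sigma\rho_j)$, one has $D\le C_\tau\varepsilon^{-\tau}$ for every $\tau>\nu/s$.

*Proof.* Appendix B shows that $\sup_{t\le t_f}\mathfrak d(W(t))\to0$ as $\sigma,\eta\to0$, uniformly in $N$, $L$, $I$ and $\mu_0$. Theorem 1 then gives the error bound.

At most $Cr^\nu$ indices $j\ge1$ have $\rho_j\le r$, so $\sum_{j\ge1}e^{-x\rho_j}\le Cx^{-\nu}$ for all $x>0$. In case (a), expanding the logarithm of the product in Eq. (3) gives $\ln D\le\tau L+C(\tau\sigma)^{-\nu}$. We take $\tau=L^{-1/(\nu+1)}$. In case (b), the product converges when $s\tau>\nu$. ∎

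Case (a) includes Gaussian interactions. Since the bound is on the full wavefunction, it also controls all normalized reduced density matrices in trace norm.

### B. Optimality on a ring

Take the torus with $d=1$, $V=0$, a uniform initial condensate, and the repulsive interaction

$$w(x)=\sum_{k\in\mathbb Z}e^{-|k|}e^{ikx}.$$

Theorem 3(a) gives $D\le\exp[C\sqrt{\ln(1/\varepsilon)}]$.

**Theorem 4.** Fix $t_f>0$ and let $\varepsilon_N=\varepsilon+N^{-1/2}$ be sufficiently small. Suppose $\Psi'(t)$ stays within $\varepsilon$ of $\Psi_{\rm ex}(t)$ on $[0,t_f]$.

(a) If each $\Psi'(t)$ is a combination of at most $D$ permanents of orthonormal orbitals, then
$$D\ge\exp\big[c\sqrt{\ln(1/\varepsilon_N)}\big].$$
Both the orbitals and the selected permanents may vary arbitrarily with time.

(b) If $\Psi'(t)$ belongs to a two-space scheme with fixed $M_1$, $M_2$ and $K$, then $D\ge\varepsilon_N^{-c}$.

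The proof is in Appendix D. For example, an accuracy $\varepsilon=N^{-r}$ with fixed $r>0$ requires a power of $N$ configurations in TD-RASSCF-B. The graded method needs $e^{O(\sqrt{\ln N})}$. By part (a), the selection strategies of Refs. [4–6] could improve only the constant in this exponent.

## V. Conclusion and outlook

A two-space scheme includes configurations in which many particles occupy its least important orbitals at once. Grading removes them. We proved that this lowers the required number of configurations from superpolynomial to polynomial in $1/\varepsilon$ for the contact-interaction ground state. For an analytic quench it lowers the number from at least polynomial to an optimal subpolynomial count. The dynamical bounds hold for the solution of the working equations itself, including the orbital truncation.

Several limits remain. The uniform estimates concern a single condensate with mean-field coupling. The dynamical theorems require bounded interactions, so they exclude the contact interaction and the harmonic interaction of Ref. [3]. The constants are not optimized and deteriorate rapidly with $t_f$. The penalty gives up exact energy conservation, and we have not analyzed time stepping or spatial discretization. The lower bounds do not apply to nonlinear parametrizations such as coupled-cluster theory. The gain at moderate accuracy remains to be measured numerically.

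## Appendix A: Estimates for the interaction

Let $\mathcal A\Phi=\sum_{kl}e_k\otimes e_l\otimes b_lb_k\Phi$. Then

$$F[B]=\frac{\mathcal A^\dagger(\tilde B\otimes1)\mathcal A}{2(N-1)}.$$

Each of the four terms of $\tilde B$ has $\Lambda$-norm at most $\|B\|_\Lambda$. Split $\mathcal A=\mathcal A_0+\mathcal A_1+\mathcal A_2$ according to the number of nonzero indices among $k,l$. The partial expectation of $\tilde B$ in $e_0$ vanishes, so the blocks $(0,0)$, $(0,1)$ and $(1,0)$ vanish.

For $\Phi_n$ with $\mathcal N=n$, put $t_n=\langle\Phi_n,(1+n+\hat\kappa)\Phi_n\rangle$. Counting ordered pairs gives

$$\begin{aligned}
\|\Lambda^{1/2}\mathcal A_0\Phi_n\|^2&\le N(N-1)\,t_n/(n+1),\\
\|\Lambda^{1/2}\mathcal A_1\Phi_n\|^2&\le2(N-n)\,t_n\qquad(n\ge1),\\
\|\Lambda^{1/2}\mathcal A_2\Phi_n\|^2&\le2(n-1)\,t_n\qquad(n\ge2).
\end{aligned}\tag{A1}$$

The block $(m',m)$ maps $n$ to $n'=n+m'-m$. Since $N\le2(N-1)$, each of the six remaining blocks has matrix elements bounded by $4\|B\|_\Lambda\sqrt{t_{n'}t_n}$. Summing over $n$ proves the first estimate of Lemma 1. For $\kappa=0$, each block has norm at most $4\|B\|\sqrt{(n+1)(n+3)}$ on sector $n$, which proves the second.

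We also need the large-$N$ limit. Omitting $n_0$ identifies $N$-boson states with vectors in the Fock space over $e_0^\perp$ [8]. We extend $F$ by zero for $\mathcal N>N$. The blocks $(1,1)$, $(2,0)$ and $(0,2)$ equal $N$-independent quadratic operators times factors $1+O((n+1)/N)$. Call the sum of these quadratic operators $F_\infty$. Applying Eq. (A1) to the other three blocks, we find

$$|\langle\Phi_{n'},(F-F_\infty)\Phi_n\rangle|\le C\sqrt{(n+1)/N}\,\sqrt{t_{n'}t_n}.\tag{A2}$$

## Appendix B: Cost transferred by the orbital motion

The seminorm satisfies $\mathfrak d(B^\dagger)=\mathfrak d(B)$ and

$$\mathfrak d(BB')\le\mathfrak d(B)\|B'\|+\|B\|\mathfrak d(B')+\mathfrak d(B)\mathfrak d(B').\tag{B1}$$

Suppose a unitary propagator $U_1$ has a generator that commutes with $\omega$, apart from a bounded term $X(t)$. Expanding $(U_1)_{\pm\omega}$ about $U_1$ in a Dyson series gives

$$1+\mathfrak d(U_1(t))\le\exp\int_0^t\mathfrak d(X).\tag{B2}$$

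Let $\omega_j=f(\rho_j)$, where $f$ has Lipschitz constant $\ell\le1$. Then

$$1+\mathfrak d(e^{ikx})\le e^{3\ell|k|}.\tag{B3}$$

On the torus this holds because $e^{ikx}$ shifts the momentum by $k$. In the trap, $kx=|k|(a+a^\dagger)/\sqrt2$ for a ladder operator $a$. The operator $a^\dagger$ maps shell $n$ to shell $n+1$ with norm $\sqrt{n+1}$, and changes the cost by at most $\ell/\sqrt{n+1}$. Thus $\mathfrak d(a^\dagger)\le e^\ell-1\le2\ell$, and Eq. (B2) gives Eq. (B3).

It follows that

$$\vartheta=\int\big[(1+\mathfrak d(e^{ikx}))^2-1\big]\,dm(k)\to0\qquad(\sigma\to0).$$

Indeed, Eq. (B3) gives pointwise convergence. In case (a) it also gives an integrable majorant. In case (b), replacing $\sigma$ by $\sigma/(1+|k|)$ lowers each cost by at most $s\ln(1+|k|)$. Applying Eq. (B3) to the lowered costs gives $\|(e^{ikx})_{\pm\omega}\|\le e^{3s\sigma}(1+|k|)^s$, which supplies the majorant.

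Each of $\mathfrak d(w)$, $\mathfrak d(V)$ and $\mathfrak d(w*|\phi_0|^2)$ is at most $\vartheta$, for every normalized $\phi_0$. Equation (9) gives $\mathfrak d(y)\le2\eta$. Write $U=U_1U(0)U_2$, where $i\dot U_1=h_{\rm mf}U_1$ and $i\dot U_2=U_2y$. Then

$$1+\mathfrak d(U(t))\le[1+\mathfrak d(U(0))]\,e^{2(\vartheta+\eta)t}.$$

The operator $U(0)-1$ is supported on $\operatorname{span}\{e_0,u\}$, and $e^{\pm\omega}u\to u$ by dominated convergence. Hence $\mathfrak d(U(0))\to0$. Equation (B1) now gives $\mathfrak d(W(t))\to0$ with the claimed uniformity.

## Appendix C: Configurations needed for a paired state

In the Fock space over $e_0^\perp$, consider the normalized state

$$\Phi_Z=c_0\exp\Big(\tfrac12\sum_{i,j\ge1}Z_{ij}b_i^\dagger b_j^\dagger\Big)|0\rangle.$$

The symmetric matrix $Z$ has singular values $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_1<1$. Constants below depend only on upper bounds for $(1-\lambda_1)^{-1}$ and $\sum\lambda_j^2$. In particular, $|c_0|\ge c$ and $\|\mathcal N^2\Phi_Z\|\le C$.

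**Lemma 2.** Let $\epsilon$ be small, let $N\ge\epsilon^{-2}$, and let an $N$-boson vector satisfy $\|\Psi'-\Phi_Z\|\le\epsilon$.

(i) If $\Psi'$ uses $M$ orbitals, then $\lambda_{M+1}\le C\sqrt\epsilon$.

(ii) If $\Psi'$ has at most $K$ particles outside some orbital, then $\lambda_1\le CK/\ln(1/\epsilon)+C\sqrt\epsilon$.

(iii) Let $J=\lfloor c_2\sqrt{\ln(1/\epsilon)}\rfloor$, with $c_2$ a small constant. If $\lambda_{8J}\ge e^{-32J}$, then $\Psi'$ contains at least $2^J$ permanents in every orthonormal orbital basis.

*Proof.* Associate with $\Psi'=\sum C_{\mathbf n}|\mathbf n\rangle$ the homogeneous polynomial

$$P(x)=\sqrt{N!/N^N}\sum_{\mathbf n}C_{\mathbf n}\prod_j\frac{x_j^{n_j}}{\sqrt{n_j!}}.$$

Permanents correspond to monomials, and a change of orbitals is a unitary change of variables.

In the basis $e_j$, put $a=(\sqrt N,0,\dots)$. For $z_0=0$, $P(a+z)$ is the Bargmann function of $\Psi'$, with sector $n$ multiplied by $\prod_{j<n}(1-j/N)^{1/2}$. This factor lies in $[0,1]$ and differs from one by at most $n^2/N$. The Cauchy–Schwarz inequality gives

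$$|P(a+z)-c_0e^{z^TZz/2}|\le C\epsilon\,e^{|z|^2/2}.$$

Homogeneity extends this to $z_0\ne0$, by extracting the factor $(1+z_0/\sqrt N)^N$. With $Y=c_1\ln(1/\epsilon)$ and $c_1$ small, we obtain

$$P(a+z)=c_0\exp\big[\sqrt Nz_0+\tfrac12z^TZz+O(\sqrt\epsilon)\big]\quad\text{for }|z|^2\le Y,\ \sqrt N|z_0|\le Y.\tag{C1}$$

The remainder is holomorphic, so Cauchy's estimates apply to it.

(i) $P$ is constant along a subspace of codimension $M$. Take a unit vector $z$ in that subspace and any unit vector $z'$, with $z_0=z_0'=0$. The mixed derivative of $\ln P$ vanishes, so $|z'^TZz|\le C\sqrt\epsilon$. The min–max principle gives the claim.

(ii) We count zeros, as in the stellar representation of bosonic states [18]. The claim is trivial for $K>N/2$, so assume $K\le N/2$. Choose a unit vector $v$ with $v_0=0$ and $|v^TZv|=\lambda_1$. One variable occurs at least $N-K$ times in every monomial, so

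$$P(a+\zeta v)=P(a)(1-\xi_*\zeta)^{N-K}\prod_{i=1}^K(1-\xi_i\zeta).$$

Equation (C1) excludes zeros with $|\zeta|^2\le Y$, so $|\xi_i|^2\le1/Y$. The first logarithmic derivative at zero gives $(N-K)|\xi_*|\le K/\sqrt Y+C\sqrt\epsilon$. The second then gives

$$\lambda_1\le(N-K)|\xi_*|^2+K/Y+C\sqrt\epsilon\le3K/Y+C\sqrt\epsilon.$$

(iii) Suppose that $P$ has $D<2^J$ monomials in some basis. We use that basis from now on. Then $\sum|a_j|^2=N$, and the linear term in Eq. (C1) is $\sum a_j^*z_j$.

*Step 1: the condensate lies in few orbitals.* Since $|P(a)|\ge c$, some permanent has squared overlap at least $c/D$ with $e_0^{\otimes N}$. This overlap is a multinomial probability with means $|a_j|^2$.

Let $\mathcal B=\{j:|a_j|^2\ge16\}$, and make each of its elements a group. Pack the other indices into groups of total mean between 16 and 32, leaving a remainder of mean at most 16.

Suppose there are at least $2J$ groups. Select $J$ of them with total mean at most $N/2$, and merge everything else into one category. A multinomial probability is a product of Poisson probabilities divided by $e^{-N}N^N/N!\ge1/(e\sqrt N)$. A Poisson probability with mean $m$ is at most $m^{-1/2}$. The overlap is therefore at most $e\sqrt2\,4^{-J}$, which is impossible for large $J$. Hence

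$$|\mathcal B|<2J,\qquad\sum_{j\notin\mathcal B}|a_j|^2\le80J.$$

Fix $x_j=a_j$ for $j\in\mathcal B$. This leaves a polynomial $P_1$ in the other variables, with at most $D$ monomials. Since $J\ll Y$, Eq. (C1) gives

$$P_1(x)=e^{G(x)+O(\sqrt\epsilon)},\qquad|G(x)|\le CJ\qquad(|x|^2\le4J).\tag{C2}$$

Here $G$ is quadratic. Its Hessian $Z'$ is $Z$ with the rows and columns in $\mathcal B$ deleted.

*Step 2: disjoint directions with appreciable pairing.* The Hessian of $\ln P_1$ at zero involves only monomials of degree at most two. It is thus supported on at most $2D$ indices. By Eq. (C2), $Z'$ agrees with its own block on those indices up to $O(\sqrt\epsilon)$ in norm.

Deleting fewer than $4J$ indices from $Z$ leaves a matrix of norm at least $\lambda_{8J}$. We can therefore select successively $J$ entries of $Z'$, with mutually disjoint index sets, each of modulus at least

$$\theta=e^{-32J}/(4D).$$

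Polarization gives unit vectors $v_1,\dots,v_J$, supported on these index sets, with $|v_i^TZv_i|\ge\theta$. Because the supports are disjoint, $Q(\zeta)=P_1(\sum_i\zeta_iv_i)$ has at most $D$ monomials.

*Step 3: every subset of directions must occur.* Since $D<2^J$, some $S\subset\{1,\dots,J\}$ is not the set of variables of any monomial of $Q$. Set $\zeta_i=0$ for $i\notin S$, and let $\partial_S=\prod_{i\in S}\partial_{\zeta_i}$. Then $\partial_SQ=0$. Equation (C2) holds for $|\zeta_i|\le2$, so Cauchy's estimate gives

$$|e^{-G}\partial_Se^G|\le\sqrt\epsilon\,e^{CJ}\qquad(|\zeta_i|=1,\ i\in S).$$

The expression $e^{-G}\partial_Se^G$ is a polynomial. Its highest homogeneous part is $\prod_{i\in S}\ell_i$, where $\ell_i=\sum_{j\in S}(v_i^TZv_j)\zeta_j$. That part obeys the same bound, because it is a Fourier coefficient with respect to a common phase of the $\zeta_i$.

By Jensen's formula in $\zeta_i$, the mean of $\ln|\ell_i|$ over the torus is at least $\ln\theta$. Thus $\theta^J\le\sqrt\epsilon\,e^{CJ}$, which implies $\ln(1/\epsilon)\le CJ^2$. This is a contradiction for small $c_2$. ∎

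## Appendix D: Proofs of the lower bounds

A two-space scheme with $M_1\ge2$ has $D\ge N+1$, which already gives the bounds in Theorems 2(b) and 4(b). For $M_1=1$, counting only the highest retained sector gives

$$D\ge\binom{K+M_2-1}{K}.\tag{D1}$$

### 1. Proof of Theorem 4

Here $H_\infty=\sum_k(k^2/2)b_k^\dagger b_k+F_\infty$ decouples into pairs $(k,-k)$. It evolves the vacuum into a state $\Phi_{Z(t)}$. The standard two-mode solution gives doubly degenerate singular values $r_k$, for $k\ge1$, with

$$\frac{r_k^2}{1-r_k^2}=\frac{e^{-2k}\sin^2(\mathcal E_kt)}{\mathcal E_k^2},\qquad\mathcal E_k^2=\frac{k^4}4+k^2e^{-k}.$$

The constants of Lemma 2 are thus uniform in $t$. By Eq. (A2) with $\kappa=0$ and Duhamel's formula, $\|\Psi_{\rm ex}(t)-\Phi_{Z(t)}\|\le CN^{-1/2}$, after absorbing a phase into $c_0$. Lemma 2 applies with $\epsilon=C\varepsilon_N$.

For large $j$, the average of $\sum_{k=1}^{3j}\sin^2(\mathcal E_kt)$ over $[0,t_f]$ is $3j/2-O(1)\ge j$. At some time, at least $j/2$ of the terms are therefore at least $1/6$. At that time,

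$$\lambda_j\ge ce^{-3j}/j^2\ge e^{-4j}.$$

Taking $j=8J$ and applying Lemma 2(iii) proves part (a).

For part (b), take $j=\lfloor\frac1{10}\ln(1/\epsilon)\rfloor$. Lemma 2(i) gives $M\ge j$. At a fixed time with $r_1\ne0$, Lemma 2(ii) gives $K\ge c\ln(1/\epsilon)$. Equation (D1) then yields $D\ge2^{\min(K,M_2-1)}\ge\epsilon^{-c}$. ∎

### 2. Proof of Theorem 2(b)

With $\mathcal K=g\,qu^2q$, the limiting Hamiltonian is

$$H_\infty=T+\hat{\mathcal K}+\tfrac12\sum_{i,j\ge1}\mathcal K_{ij}(b_i^\dagger b_j^\dagger+b_ib_j).$$

Put $h'=\kappa+\mathcal K$ on $u^\perp$. Theorem 2 of Ref. [19] states that such a Hamiltonian has a unique ground state, which is a Bogoliubov vacuum, if two conditions hold. The operator $h'^{-1/2}\mathcal Kh'^{-1/2}$ must be Hilbert–Schmidt with operator norm below one, and $\mathcal Kh'^{-1/2}$ must be Hilbert–Schmidt.

Both hold here, because $\mathcal K\ge0$ is bounded, $\kappa_1>0$, and $u^2(1-\partial_x^2)^{-1/2}$ is Hilbert–Schmidt. The ground state is therefore some $\Phi_Z$, with energy $E_\infty$, and $Z$ is real by uniqueness. Equation (13) passes to the limit, so $H_\infty$ has compact resolvent and a gap $\Delta_\infty>0$.

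*Low energy implies closeness to $\Phi_Z$.* We localize in $\mathcal N$ as in Ref. [8]. Let $f_1,f_2$ be Lipschitz functions of $\mathcal N/N^{1/5}$ with $f_1^2+f_2^2=1$, where $f_1=1$ on $[0,\frac12]$ and $f_1=0$ on $[1,\infty)$.

Replacing $X=F$ or $F_\infty$ by $\sum_if_iXf_i$ changes each block by the relative amount $\frac12\sum_i[f_i(n)-f_i(n')]^2\le CN^{-2/5}$. By Eq. (A2), replacing $F$ by $F_\infty$ on the support of $f_1$ costs at most $CN^{-2/5}(1+T)$. On the support of $f_2$, Eq. (13) gives $H-Ne_{\rm GP}\ge E_\infty+\Delta_\infty$ for large $N$.

A normalized $\Psi'$ with energy at most $E_0+\varepsilon$ has $\langle T\rangle\le C$. Hence

$$E_0+\varepsilon-Ne_{\rm GP}\ge E_\infty+\Delta_\infty\big(1-|\langle f_1\Phi_Z,\Psi'\rangle|^2\big)-CN^{-2/5}.$$

The same estimates for the trial state $f_1\Phi_Z$ give $E_0-Ne_{\rm GP}\le E_\infty+CN^{-2/5}$. Also $\|(1-f_1)\Phi_Z\|\le CN^{-1/5}$. For $N\ge\varepsilon^{-3}$, Lemma 2 therefore applies with $\epsilon=C\sqrt\varepsilon$, after a choice of phase.

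*The singular values of $Z$ decay slowly.* Test the eigenvalue equation for $\Phi_Z$ against $|0\rangle$ and $b^\dagger(f)^2|0\rangle$, with $f\perp u$ real, smooth and compactly supported. Eliminating $E_\infty$ gives

$$\langle f,\mathcal Kf\rangle+2\langle h'f,Zf\rangle+\langle Zf,\mathcal KZf\rangle=0.$$

Take $M+2$ disjoint, equally rescaled smooth bumps in $[-1,1]$. Their span contains an $(M+1)$-dimensional space orthogonal to $u$. On it, $\langle f,\mathcal Kf\rangle\ge c\|f\|^2$ and $\|h'f\|\le CM^2\|f\|$. Hence $\|Zf\|\ge cM^{-2}\|f\|$, and so $\lambda_{M+1}\ge cM^{-2}$.

Lemma 2 now gives $M\ge c\varepsilon^{-1/8}$ and $K\ge K_0=\lfloor c\ln(1/\varepsilon)\rfloor$. By Eq. (D1),

$$D\ge(M_2/K_0)^{K_0}\ge e^{c\ln^2(1/\varepsilon)}.\qquad∎$$
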